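\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CP}{\mathbf{C}P^2}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Periodic maps on definite 4--manifolds]{Short proofs for periodic maps of composite order\\ on definite 4--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edmonds's theorems on locally linear periodic maps of composite order on positive definite $4$--manifolds are given simpler proofs. The non-existence theorems are obtained from the double angle formula, with no cyclotomic arithmetic. The pseudofree action of $C_{25}$ on a connected sum of ten complex projective planes is constructed without a computer, by a method that works for $C_{p^2}$ for every prime $p\ge5$.
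\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proofs of the results of Edmonds \cite{E05} on locally linear actions of cyclic groups on closed, simply connected, positive definite $4$--manifolds. The theorem he singles out as his best says that $C_{p^k}$, for $p$ an odd prime and $k\ge3$, cannot act with homology representation $(p)+(p^2)$. He also excludes two families of pseudofree actions, and constructs a pseudofree action of $C_{25}$ that is not semifree. We prove all four theorems in full. They are stated in Section \ref{sec:results}.

The non-existence proofs in \cite{E05} rest on two theorems about equations in cyclotomic fields, each proved by comparing coefficients case by case, and on a computer check. We keep Edmonds's plan of playing the $G$--Signature Formulas for different group elements against one another. The new point is to use each formula for both $g$ and $g^2$. The two terms so attached to an isolated fixed point determine its rotation angles through one quadratic identity, and that identity replaces the number theory.

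The construction in \cite{E05} depends on a $10\times10$ linking matrix that must satisfy certain congruences and represent the standard form. The matrix was found by a computer search and then diagonalized by machine in 78 steps. We keep the fixed point data and the handle construction, which goes back to Edmonds and Ewing \cite{EE}, but write the matrix from the outset as $PP^t$, with $P$ a product of two small $2\times2$ matrices of determinant one. Nothing is left to diagonalize. The same device answers the question about primes $p>5$ raised in \cite[Remark 9.5]{E05}.

For smooth actions, Hambleton and Tanase \cite{HT} obtained the non-existence results from Yang--Mills theory, and showed that pseudofree actions of odd order cyclic groups on these manifolds are semifree. Baraglia \cite{Ba} has recently reproved the prime order case of their structure theorem by Seiberg--Witten theory. These methods do not apply to locally linear actions.

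\section{Notation and terminology}

Throughout, $X$ is a closed, simply connected, oriented topological $4$--manifold with positive definite intersection form, and $G=C_m$ is a cyclic group of odd order with generator $T$. Actions are effective and locally linear. An action is \emph{pseudofree} if each $g\ne1$ has finitely many fixed points, and \emph{semifree} if it is free away from the points fixed by all of $G$.

An action has \emph{type} $(n_1)+\dots+(n_r)$ if $T$ permutes some basis of $H_2(X;\Z)$ in cycles of lengths $n_1,\dots,n_r$. The basis need not be orthonormal. The trace $\tr(g)$ of $g$ on $H_2(X)$ is then the number of basis vectors that $g$ fixes.

For $g\neq1$ the set $\Fix(g)$ consists of isolated points and closed orientable surfaces \cite{Br}. Near an isolated fixed point $x$ we have $g(z,w)=(e^{2i\alpha}z,e^{2i\beta}w)$ in oriented coordinates. Along a fixed surface $S$, the normal planes turn through an angle $2\theta$. The \emph{angles} $\alpha,\beta,\theta$ are rational multiples of $\pi$ with odd denominator, and none lies in $\pi\Z$, so their cotangents are finite and nonzero. Put
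\[
\delta(g,x)=-\cot\alpha\cot\beta,\qquad \delta(g,S)=(S\cdot S)\csc^2\theta .
\]
For $Y\subset X$ let $\delta(g,Y)$ be the sum of these numbers over the components of $\Fix(g)$ contained in $Y$. Since $G$ is abelian and preserves orientation, $\delta(g,x)$ is constant along the orbit $Gx$.

\section{Basic examples}\label{sec:examples}

Two linear actions serve as models. A rotation of $S^4$ with two fixed points has angles $(\alpha,\beta)$ and $(\alpha,-\beta)$ there, so the two values of $\delta$ cancel. A linear map of $\CP^2$ fixing a line and a point has angles $\theta$ and $(\theta,\theta)$, so the two values add up to $\csc^2\theta-\cot^2\theta=1$. In Section \ref{sec:trig} we show that each pattern can be recognized from $g$ and $g^2$ alone.

\section{Statements of results}\label{sec:results}

The first four theorems are Theorems 4.1--4.4 of \cite{E05}. The letter $p$ always denotes an odd prime.

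\begin{thm}\label{thm:best}
For $k\ge3$, no action of $C_{p^k}$ on $X$ has type $(p)+(p^2)$.
\end{thm}

\begin{thm}\label{thm:pk}
For $1\le\ell<k$, no pseudofree action of $C_{p^k}$ on $X$ has type $(p^\ell)+r_{\ell+1}(p^{\ell+1})+\dots+r_k(p^k)$.
\end{thm}

\begin{thm}\label{thm:nine}
No pseudofree action of $C_9$ on $X$ has type $r(9)+s(3)+t(1)$ with $s\ge1$.
\end{thm}

In \cite{E05} the last theorem has the further hypothesis $t\le1$, which we do not need. In the positive direction there is the following.

\begin{thm}\label{thm:25}
The group $C_{25}$ has a pseudofree action of type $2(5)$ on $\#_{10}\CP$.
\end{thm}

Our proof of it also gives the following extension.

\begin{thm}\label{thm:allp}
Let $p\ge5$ and $s=(p-1)(p-2)/2$. Then $C_{p^2}$ has a pseudofree action of type $s(p)$ on $\#_{ps}\CP$ that is not semifree.
\end{thm}

\section{Tools}

We quote three general results, all of which are also quoted in \cite{E05}. The third is used only in Section \ref{sec:exotic}.

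\subsection{Lefschetz Fixed Point Formula}\label{sec:lef}
For $g\ne1$ we have \cite{AP}
\[
\chi(\Fix(g))=2+\tr(g).
\]
If $g$ has $p$--power order and acts trivially on homology, it follows that $\Fix(g)$ consists of points and $2$--spheres (compare \cite[Proposition 2.4]{E89}). Indeed, Smith theory \cite[Chapter III]{Br} bounds the sum of the mod $p$ Betti numbers of $\Fix(g)$ by $2+b_2(X)$. This is also their alternating sum, so the first Betti number is zero.

\subsection{$G$--Signature Formula}
Since $X$ is positive definite, the $g$--signature $\sigma(g,X)$ equals $\tr(g)$. The formula therefore reads
\[
\tr(g)=\delta(g,X)\qquad(g\neq1).
\]
See \cite{Go}, and \cite[Chapter 14B]{Wa} for the passage to topological actions.

\subsection{Extension over a contractible manifold}
Let $G$ act smoothly and pseudofreely on a compact oriented $4$--manifold $W$, and freely on $\Sigma=\partial W$. For $g\ne1$ the number $\rho(g,\Sigma)=\sigma(g,W)-\delta(g,W)$ depends only on the action on $\Sigma$. The following consequence of topological surgery is due to Edmonds \cite{E87} for prime order and to Kwasik and Lawson \cite{KL} in general; see also \cite{AH}. Their criterion allows the torsion to be a square, but we need only trivial torsion.

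\begin{thm}\label{thm:ext}
Let $G$ act freely and linearly on $S^3$, and freely and smoothly on an oriented integral homology $3$--sphere $\Sigma$. Suppose that
\begin{enumerate}
\item[(a)] $\rho(g,\Sigma)=\rho(g,S^3)$ for all $g\ne1$;
\item[(b)] there is an equivariant map $f\colon\Sigma\to S^3$ of degree one;
\item[(c)] the $\Z[G]$--chain equivalence induced by $f$ has trivial Whitehead torsion.
\end{enumerate}
Then $\Sigma$ bounds a compact contractible topological $4$--manifold over which the action extends locally linearly, and freely except for one fixed point.
\end{thm}

\section{Trigonometric issues}\label{sec:trig}

Let $x$ be an isolated fixed point of $g$, with angles $\alpha,\beta$. It is also an isolated fixed point of $g^2$, which generates the same group.

\begin{lem}\label{lem:one}
$\delta(g,x)\ne1$.
\end{lem}

\begin{proof}
Otherwise $\cos(\alpha-\beta)=0$. But $(\alpha-\beta)/\pi$ has odd denominator.
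\end{proof}

Put $u=\cot\alpha$, $v=\cot\beta$, $d=\delta(g,x)$ and $d'=\delta(g^2,x)$. Since $\cot2\alpha=(u^2-1)/(2u)$, we have $4dd'=(u^2-1)(v^2-1)$. Hence
\begin{equation}\label{eq:key}
uv=-d,\qquad (u-v)^2=(1+d)^2-4dd'.
\end{equation}

\begin{lem}\label{lem:S4}
Let $y$ be another isolated fixed point of $g$. If
\[
\delta(g^j,x)+\delta(g^j,y)=0
\]
for $j=1,2$, then this holds whenever $x$ is an isolated fixed point of $g^j$.
\end{lem}

\begin{proof}
By \eqref{eq:key}, the numbers $d$ and $d'$ determine $(u-v)^2$ and $(u+v)^2$. So they determine $(\alpha,\beta)$ modulo $\pi$, up to order and a common sign. With the orientation at $y$ reversed, the two points have the same $d$ and $d'$. Thus the angles at $y$ may be taken to be $(\alpha,-\beta)$.
\end{proof}

\begin{lem}\label{lem:CP2}
Let $\theta$ be the angle of $g$ along a fixed surface, and let $\lambda$ be an integer. If
\[
\lambda\csc^2(j\theta)+\delta(g^j,x)=1
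\]
for $j=1,2$, then this holds whenever $x$ is an isolated fixed point of $g^j$.
\end{lem}

\begin{proof}
Put $c=\csc^2\theta$ and $c'=\csc^22\theta$, so that $c^2-4cc'=-4c'$. Substituting $d=1-\lambda c$ and $d'=1-\lambda c'$ in \eqref{eq:key} gives
\[
(u-v)^2=\lambda^2(c^2-4cc')+4\lambda c'=4\lambda(1-\lambda)c'.
\]
As $\lambda$ is an integer, this forces $u=v$ and $\lambda\in\{0,1\}$. Then $\lambda\csc^2\theta=1+u^2=\csc^2\alpha$, so $\lambda=1$ and $\alpha\equiv\beta\equiv\pm\theta$ modulo $\pi$. The assertion is now $\csc^2(j\theta)-\cot^2(j\theta)=1$.
\end{proof}

\begin{rmk}
These three lemmas take the places of Lemma 6.4, Theorem 6.5 and Theorem 6.8 of \cite{E05}. Cancellation of the data at two fixed points goes back to Atiyah and Bott \cite{AB}. Since $\zeta\mapsto\zeta^2$ is a Galois automorphism when $\zeta$ has odd order, the proof of Lemma \ref{lem:S4} establishes \cite[Theorem 6.5]{E05} for every odd $m$, and not only for prime powers.
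\end{rmk}

\section{The main non-existence result}

\begin{proof}[Proof of Theorem \ref{thm:best}]
Suppose there is such an action, and let $F=\Fix(T^{p^2})$. The element $T^{p^2}$ is nontrivial and acts trivially on homology, so $F$ consists of points and spheres by Section \ref{sec:lef}. The map $T$ permutes these components in orbits of length $1$, $p$ or $p^2$.

A power of $T$ that preserves a component $C$ preserves its orientation, and so fixes a subset of $C$ of Euler characteristic $\chi(C)$. The sets $\Fix(T)\subset\Fix(T^p)\subset F$ have Euler characteristics $2$, $2+p$ and $2+p+p^2$. Hence the components in orbits of length $1$, $p$ and $p^2$ have total Euler characteristic $2$, $p$ and $p^2$ respectively. An orbit of length $n$ contributes $n$ or $2n$. Therefore
\[
F=Y\sqcup Gx\sqcup Gy,
\]
where $Y$ is an invariant sphere or a pair of fixed points, $Gx$ consists of $p$ isolated points, and $Gy$ consists of $p^2$ isolated points. The $G$--Signature Formula gives
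\begin{align}
\delta(g,Y)&=0 &&\text{for } g=T,\ T^2,\label{eq:0}\\
\delta(g,Y)+p\,\delta(g,x)&=p &&\text{for } g=T^p,\ T^{2p},\label{eq:1}\\
\delta(g,Y)+p\,\delta(g,x)+p^2\delta(g,y)&=p+p^2 &&\text{for } g=T^{p^2}.\label{eq:2}
\end{align}

Suppose that $T^p$ fixes only two points of $Y$. These are then the fixed points of $T$, so \eqref{eq:0} holds for $g=T^p$ by Lemma \ref{lem:S4}. Now \eqref{eq:1} says that $\delta(T^p,x)=1$, contrary to Lemma \ref{lem:one}.

Otherwise $Y$ is a sphere fixed pointwise by $T^p$. Its homology class is invariant, so it is an integral combination of the two orbit sums of basis vectors. An invariant class has the same product with all vectors of one orbit, so its product with each orbit sum is divisible by $p$. Thus $Y\cdot Y=p\lambda$ with $\lambda\in\Z$. Divide \eqref{eq:1} by $p$ and apply Lemma \ref{lem:CP2} to $T^p$. It shows that \eqref{eq:1} holds for $g=T^{p^2}$. Now \eqref{eq:2} says that $\delta(T^{p^2},y)=1$, again contrary to Lemma \ref{lem:one}.
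\end{proof}

\section{Pseudofree actions}

\begin{proof}[Proof of Theorem \ref{thm:pk}]
Suppose there is such an action, and put $q=p^\ell$. By the Lefschetz formula, $T$ and $T^{q/p}$ each have two fixed points, hence the same pair $Y$, while $T^q$ has $q$ more. These are not fixed by $T^{q/p}$, so they form one orbit $Gx$. The $G$--Signature Formula gives $\delta(T,Y)=\delta(T^2,Y)=0$, so $\delta(T^q,Y)=0$ by Lemma \ref{lem:S4}. The formula for $T^q$ then reads $q\,\delta(T^q,x)=q$, contrary to Lemma \ref{lem:one}.
\end{proof}

The next proof is just the familiar count that restricts pseudofree maps of period three; compare \cite{E87}.

\begin{proof}[Proof of Theorem \ref{thm:nine}]
The element $T^3$ has trace $n=3s+t$ and $n+2$ fixed points. It has order three, so $\delta=\pm\frac13$ at each of them. Hence $n\le(n+2)/3$. Thus $n\le1$ and $s=0$.
\end{proof}

\section{The exotic $C_{25}$ action}\label{sec:exotic}

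\begin{proof}[Proof of Theorem \ref{thm:25}]
Let $G=C_{25}$, $h=T^5$, $H=\langle h\rangle$ and $\omega=e^{2\pi i/5}$. Let $T$ act on $D^4\subset\mathbf{C}^2$ as the scalar $e^{2\pi i/25}$, and put $L=S^3/G$. We attach ten $2$--handles to $D^4$ and cap off the result.

\medskip\noindent\emph{Step 1: The matrix.}
Let $J$ be the $5\times5$ matrix with all entries $1$, so that $J^2=5J$. We regard a $2\times2$ matrix over the commutative ring $\Z[J]$ as a $10\times10$ integer matrix, indexed by pairs $(i,a)$ with $i\in\{1,2\}$ and $a\in\Z/5$. Such a matrix is invariant under the shift $a\mapsto a+1$. Put
\[
U=\begin{pmatrix}1+2J&-J\\4J&1-2J\end{pmatrix},\qquad
A=\begin{pmatrix}2&5\\5&13\end{pmatrix},\qquad
M=(UA)(UA)^t .
\]
Both $U$ and $A$ have determinant $1$ over $\Z[J]$. So $UA\in GL_{10}(\Z)$, and $M$ represents the standard form $10\langle+1\rangle$. Modulo $5$ we have $AA^t\equiv-I$ and $J^2\equiv0$, whence
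\[
M\equiv-UU^t\equiv-I+J\begin{pmatrix}1&2\\2&4\end{pmatrix}.
\]
Thus the entry of $M$ in position $((i,a),(j,b))$ is congruent to $ij$ off the diagonal, and the diagonal entry $m_i$ at $(i,a)$ is congruent to $i^2-1$.

\medskip\noindent\emph{Step 2: The link.}
This step and the next follow the method of \cite{EE}. If $K$ and $K'$ are disjoint $H$--invariant oriented knots in $S^3$ whose images in $S^3/H$ represent $h^i$ and $h^j$, then
\begin{equation}\label{eq:lk}
\lk(K,K')\equiv ij\pmod5 .
\end{equation}
Indeed, $\frac15\lk(K,K')$ modulo $1$ is the value on those images of the bilinear linking form of $S^3/H$. Two Hopf fibres have linking number $1$, and the image of each represents $h$.

Choose disjoint oriented knots $\bar K_1,\bar K_2$ in $L$ representing $h,h^2\in\pi_1(L)=G$. The preimage of $\bar K_i$ has five components $T^aK_i$, each invariant under $H$. By \eqref{eq:lk} their linking numbers agree modulo $5$ with the off-diagonal entries of $M$.

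Given two distinct components, push a small arc of one through the other, and do so equivariantly. This makes $25$ crossing changes, five for each of the five translates of the pair. So it changes these five linking numbers by $5$ or by $-5$, as we please, and changes no others. After finitely many such moves the linking numbers equal the off-diagonal entries of $M$.

\medskip\noindent\emph{Step 3: The handles.}
A framed neighborhood of $\bar K_i$ lifts to an oriented neighborhood $S^1\times D^2$ of $K_i$ on which $h^i(z,w)=(\omega z,w)$. The framing number of this lift is congruent to $i^2$ by \eqref{eq:lk}, and a twist downstairs changes it by $\pm5$. We may therefore take it to be $m_i+1$. The coordinates $(z,zw)$ then define the framing $m_i$, and in them $h^i$ acts as the scalar $\omega$.

Attach a handle $D^2\times D^2$ using these coordinates, let $h^i$ act on it as the scalar $\omega$, and attach its translates along the knots $T^aK_i$. We obtain a smooth, simply connected, pseudofree $G$--manifold $W$ with intersection matrix $M$ and homology representation $2(5)$. Its boundary $\Sigma$ is a homology sphere with a free action. The singular points are the origin and the ten centers of the handles. The attaching maps reverse boundary orientations, so each handle carries the opposite of its complex orientation. Thus $h^i$ has angles $(\pi/5,-\pi/5)$ at the five centers belonging to $\bar K_i$.

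\medskip\noindent\emph{Step 4: The cap.}
We check the hypotheses of Theorem \ref{thm:ext}. Write $Q=\Sigma/G$.

(a) An element $g\notin H$ has trace $0$ and fixes only the origin. A nontrivial $g\in H$ has trace $10$, and the ten centers contribute
\[
5\left(\cot^2\tfrac{\pi}{5}+\cot^2\tfrac{2\pi}{5}\right)=10
\]
to $\delta(g,W)$. In both cases $\rho(g,\Sigma)=-\delta(g,0)=\rho(g,S^3)$.

(b) Remove invariant balls about the singular points of $W$ and divide by $G$. The resulting bordism shows that $[Q]=[L]+[L_1]+[L_2]$ in $H_3(G)$, where $L_i$ is the lens space about a center belonging to $\bar K_i$. The lens spaces $L_1$ and $L_2$ differ only by the automorphism $h\mapsto h^2$ of $H$, which multiplies $H_3(H)=\Z/5$ by $4$. Hence $[L_1]+[L_2]=0$ and $[Q]=[L]$.

An equivariant map $\Sigma\to S^3$ exists because $S^3$ is $2$--connected. Its degree is $1$ modulo $25$, since $[Q]=[L]$ generates $H_3(G)=\Z/25$. Altering the map on a free orbit of balls gives a map $f$ of degree one.

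(c) Since $G$ is cyclic, the torsion of $f$ is represented by a unit $\tau=\sum n_g\,g$ of $\Z[G]$; see \cite{Ol}. It suffices to prove that $|\psi(\tau)|=1$ for every character $\psi$ of $G$. For then $\sum n_g^2=1$ by Parseval's identity, so $\tau\in\pm G$. The trivial character gives $\pm1$. For $\psi\neq1$, both $L$ and $Q$ are acyclic with coefficients in $\mathbf{C}_\psi$, and we must show that their Reidemeister torsions have the same absolute value.

Each of $L$ and $Q$ is the union of the exterior $E$ of $\bar K_1\cup\bar K_2$ and two solid tori. By Step 3 the cores represent $h$ and $h^2$ in both cases. So each of the pairs $(L,E)$ and $(Q,E)$ has one $2$--cell and one $3$--cell for each $i$, with boundary map $\psi(h^i)-1$. We use the multiplicativity of torsion \cite[\S3]{Mi}.

If $\psi(h)\ne1$, the two relative complexes are acyclic and isomorphic as based complexes, and we are done. If $\psi(h)=1$, their boundary maps vanish. The connecting isomorphisms then carry their cells to two bases of $H_*(E;\mathbf{C}_\psi)$, and the ratio of the torsions is the alternating product of the determinants of the changes of basis. In degree two, both bases consist of the boundary tori. In degree one, they consist of the meridians and of the framing curves of $K_1,K_2$ respectively. These are related by $M$, with $J$ replaced by $\sum_{a=0}^4\psi(T^a)=0$. That matrix is $AA^t$, which has determinant $1$. This proves (c).

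Theorem \ref{thm:ext} now provides a contractible cap $\Delta$. The closed manifold $X=W\cup_\Sigma\Delta$ is simply connected, has intersection form $10\langle+1\rangle$, and carries a pseudofree action of type $2(5)$. The centers of the handles have isotropy group $H$, so the action is not semifree.

\medskip\noindent\emph{Step 5: The homeomorphism type.}
By Freedman's classification \cite[Chapter 10]{FQ}, $X$ is homeomorphic to $\#_{10}\CP$ if its Kirby--Siebenmann invariant vanishes. Since $W$ is smooth, this invariant is the Rochlin invariant of $\Sigma$. By \cite[Appendix C]{KM} it equals
\[
\tfrac18(10-C\cdot C)+\operatorname{Arf}(C)\pmod 2,
\]
where $C$ is the characteristic sublink. As $M$ is unimodular, $C$ is unique and hence invariant. As $M$ is odd, $C$ is not empty.

If the invariant is nonzero, we use the standard remedy and tie a small trefoil in a knot $\bar K_i$ covered by $C$. This ties $25$ trefoils in $C$, so it changes $\operatorname{Arf}(C)$ and leaves the linking numbers alone. Steps 3 and 4, applied to the new link, give an action on $\#_{10}\CP$.
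\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:allp}]
We repeat the argument with $p$ in place of $5$. Take $s$ pairs $(k_i,\varepsilon_i)$ in which each of $1,\dots,(p-1)/2$ occurs as $k_i$ exactly $(p+1)/2$ times with $\varepsilon_i=1$ and $(p-5)/2$ times with $\varepsilon_i=-1$. Let $k_i'$ be an inverse of $k_i$ modulo $p$. For $n$ prime to $p$,
\begin{equation}\label{eq:data}
\begin{gathered}
\sum_i\varepsilon_i\cot^2\frac{\pi nk_i'}{p}=3\sum_{c=1}^{(p-1)/2}\cot^2\frac{\pi c}{p}=\frac{(p-1)(p-2)}{2}=s,\\
\sum_i\varepsilon_ik_i^2=\frac{p(p^2-1)}{8}\equiv0\pmod p .
\end{gathered}
\end{equation}

Let $k$ be the column vector $(k_i)$, and let $D$ be the diagonal matrix $(\varepsilon_i)$. Then $\det(-D)=(-1)^{(p^2-1)/4}=1$. Nonsingular symmetric forms over $\Z/p$ are classified by rank and discriminant, so $-D\equiv AA^t$ for some matrix $A$ modulo $p$, necessarily of determinant $\pm1$. Changing the sign of a column if necessary, we may lift $A$ to $SL_s(\Z)$.

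Choose an integer vector $v$ with $2v\equiv-Dk$. By \eqref{eq:data} we have $v^tk\equiv0$, and since some $k_i$ is $1$ we may arrange that $v^tk=0$. Then $U=I+Jkv^t$ has determinant $1$ over $\Z[J]$, and
\[
M=(UA)(UA)^t\equiv-UDU^t\equiv-D+Jkk^t\pmod p .
\]

In Step 2 let $\bar K_i$ represent $h^{k_i}$. In Step 3 take the lifted framing to be $m_i+\varepsilon_i\equiv k_i^2$ and use the coordinates $(z,z^{\varepsilon_i}w)$. Then $h^{k_i}$ acts on the handle with eigenvalues $\omega,\omega^{\varepsilon_i}$, and has angles $(\pi/p,-\varepsilon_i\pi/p)$ at its center. The first line of \eqref{eq:data} gives (a). The class $[L_i]$ is $\varepsilon_ik_i^2$ times a fixed element of $H_3(H)$, so the second line gives (b). The new cores represent $h^{\pm k_i}$, so after reorienting them the proof of (c) is unchanged. So is Step 5, because $p^2$ is odd.
\end{proof}

\begin{rmk}
By \cite[Theorem B]{HT}, none of these actions can be smoothed.
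\end{rmk}

\end{document}
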